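\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\CS}{\sC/\bS}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ten}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\hto}{\nrightarrow}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Lax functors and traces for indexed monoidal categories}
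\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Reidemeister trace of a map refines its Lefschetz number, and the character of a local system refines its fiberwise trace. Ponto and Shulman proved abstract forms of both facts for indexed symmetric monoidal categories, using long calculations with three-dimensional string diagrams. We give a short proof of their theorems, including the twisted versions. The associated bicategory carries a lax functor, evaluation at a point, and an oplax functor, summation over all points. These preserve traces for the same formal reason. The first yields the theorems on fiberwise duality, and the second those on total duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fixed-point theory supplies two kinds of trace. The Lefschetz number is a trace in a symmetric monoidal category \cite{DP}, and the finer Reidemeister trace is a trace in a bicategory with a shadow \cite{Pon10,PS13}. Ponto and Shulman \cite{PS12} found a setting in which the two can be compared. They start from symmetric monoidal categories $\sC^A$, indexed by the objects of a category $\bS$ with finite products and related by adjoint functors $f_!\dashv f^*$. The main example is parametrized spectra. From these data they build a bicategory $\CS$ with a shadow $\sh{-}$, and they show that its traces refine those of the categories $\sC^A$. In this paper we give a short proof of their three comparison theorems \cite[Theorems 1.1--1.3]{PS12}.

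The first concerns duality within one fiber. We write $\pi_A\colon A\to\star$ for the map to the terminal object, $I_A$ for the unit of $\sC^A$, and $U_A$ for the unit 1-cell of $A$.

\begin{thm}\label{thm:A}
Let $f$ be an endomorphism of a dualizable object $M$ of $\sC^A$, and let $\hat f$ be the same map regarded as a 2-cell of $\CS$ on the 1-cell $\hat M\colon A\hto\star$. Then $\hat M$ is right dualizable, and $\tr(f)$ is the composite
\[ I_A\longrightarrow \pi_A^*\sh{U_A}\xrightarrow{\ \pi_A^*\tr(\hat f)\ } I_A, \]
whose first arrow depends only on $A$.
\end{thm}

The other two concern an endomorphism $\phi\colon A\to A$ in the base. Put $\Sigma A=(\pi_A)_!I_A$, and call $I_A$ \emph{totally dualizable} if it is right dualizable as a 1-cell $\star\hto A$. In that case $\phi$ has a bicategorical trace $\tr(\check\phi)\colon I_\star\to\sh{A_\phi}$, which for parametrized spectra is the Reidemeister trace.

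\begin{thm}\label{thm:B}
If $I_A$ is totally dualizable, then $\Sigma A$ is dualizable, and the trace of $\Sigma\phi$ is a composite
\[ I_\star\xrightarrow{\ \tr(\check\phi)\ }\sh{A_\phi}\longrightarrow I_\star. \]
\end{thm}

\begin{thm}\label{thm:C}
Under the same hypothesis, the transfer of $\phi$, that is, the trace of the map $\Sigma(\Delta_A\phi)\colon\Sigma A\to\Sigma A\ten\Sigma A$, is a composite
\[ I_\star\xrightarrow{\ \tr(\check\phi)\ }\sh{A_\phi}\longrightarrow \Sigma A. \]
\end{thm}

In \cite{PS12} these are deduced from stronger statements about twisted traces. We prove the stronger statements too (Theorems \ref{thm:fibdual}, \ref{thm:fibtrace}, \ref{thm:total} and \ref{thm:phi}), with no additional hypotheses.

The idea is to treat a 1-cell $M\colon A\hto B$ as a matrix with entries $M(a,b)$. A product of two entries maps into an entry of the matrix product, so taking an entry is a \emph{lax} functor. The sum of all entries of a matrix product maps into the product of the two sums, so summing all entries is an \emph{oplax} functor. Both comparison maps are invertible when the middle index ranges over $\star$. This is just what the two functors need in order to preserve the traces of 1-cells $A\hto\star$ and $\star\hto A$, respectively. Theorem \ref{thm:A} comes from the first functor, and Theorems \ref{thm:B} and \ref{thm:C} from the second. To verify the functor axioms we describe the constraints of $\CS$ by three equations between adjunction units, so that no Beck--Chevalley isomorphism has to be expanded in a trace computation.

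The original proof occupies \cite[\S\S9--12]{PS12}. It is organized by a string diagram calculus that is offered there as an informal guide. Malkiewich and Ponto \cite{MP} later proved a coherence theorem, with a rigorous graphical calculus, for indexed symmetric monoidal categories. We need neither calculus. There are also related results in other settings: the component lemma for derivators \cite{PS16}, the comparison of the free loop and Becker--Gottlieb transfers by Lind and Malkiewich \cite{LM}, and the $\infty$-categorical character formula of Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY}. These go further in their own settings, but they do not treat a general indexed category.

Our ingredients are not new. The bicategory and the duality statements go back to May and Sigurdsson \cite{MS} for spectra, and the general construction of $\CS$ to Shulman \cite{Shu}. The universal properties we use are Lawvere's rules for existential quantification and equality \cite{Law}. Deriving coherence from universal properties is the method of Hermida \cite{Her} and of Cruttwell and Shulman \cite{CS}, and Nasu \cite{Nas} applies it to this construction when the fibers are cartesian. That lax functors preserve suitable duals and traces is due to Ponto and to Ponto and Shulman; see \cite[Proposition 4.3.6]{Pon10} and \cite[Proposition 8.3]{PS13}. We include a proof. Our contribution is to exhibit the two functors that reduce all the comparison theorems to this one principle.

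We set up notation in \S\S\ref{sec:indexed}--\ref{sec:smc} and construct $\CS$ in \S\ref{sec:shadows}. The theorems are stated in full in \S\S\ref{sec:fiberwise}--\ref{sec:total}. The lemma on lax and oplax functors is in \S\ref{sec:lax}, and its two applications are in \S\S\ref{sec:fibproofs}--\ref{sec:totproofs}.

\section{Indexed monoidal categories}\label{sec:indexed}

Throughout, $\bS$ is a category with finite products and $A\mapsto\sC^A$ is a pseudofunctor from $\bS^{\mathrm{op}}$ to symmetric monoidal categories and strong symmetric monoidal functors. We assume that each reindexing functor $f^*$ has a left adjoint $f_!$, and that the canonical maps
\begin{align}
(1_Y\times f)_!(h\times 1_A)^*&\longrightarrow (h\times 1_B)^*(1_Z\times f)_!,\label{eq:BC}\\
f_!(f^*L\ten K)&\longrightarrow L\ten f_!K\label{eq:PF}
\end{align}
are invertible for all $f\colon A\to B$ and $h\colon Y\to Z$. These maps are the adjuncts of the reindexed unit and of $1\ten\mathrm{unit}$, respectively. Both conditions are among the standing hypotheses of \cite[\S3]{PS12}. In particular, we do not assume that the unit $1\to\Delta^*\Delta_!$ is invertible.

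We may suppose that the monoidal structures, the reindexing functors and the pseudofunctor are strict. Indeed, $\sC$ is equivalent to the indexed category whose objects over $X$ are finite lists of pairs $(x_i\colon X\to A_i,\ M_i\in\sC^{A_i})$, with morphisms those between the objects $\bigotimes_i x_i^*M_i$. There the tensor product is concatenation and reindexing is precomposition. We write $\sigma$ for the symmetry, and we identify $A\times\star$ and $\star\times A$ with $A$.

A \textbf{point} of $A$ is any morphism $a\colon X\to A$. For $M\in\sC^{A\times B}$ and points $a,b$ with the same domain, put $M(a,b)=(a,b)^*M$, and similarly for any number of factors. We write $I$ for every unit object, and we often write $R$ for $\pi_X^*R$ when $R\in\sC^\star$. Distinct letters in a formula, called \textbf{variables}, stand for the projections from a product, and the formula is read in the fiber over that product. Substituting points for variables is reindexing, so it preserves equations. A morphism keeps its name under substitution.

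\begin{lem}\label{lem:univ}
Let $f\colon A\to B$ and $K\in\sC^{Z\times A}$. Put $K'=(1\times f)_!K$, with unit $j\colon K(z,a)\to K'(z,fa)$. For $h\colon Y\to Z$ and $L,T\in\sC^{Y\times B}$, substituting $fa$ for $b$ and composing with $1\ten j$ is a bijection
\[
\bigl\{L(y,b)\ten K'(hy,b)\to T(y,b)\bigr\}\;\cong\;
\bigl\{L(y,fa)\ten K(hy,a)\to T(y,fa)\bigr\}.
\]
\end{lem}

\begin{proof}
The adjunct of $1\ten j$ is the composite
\[
(1\times f)_!\bigl((1\times f)^*L\ten(h\times1)^*K\bigr)
\to L\ten(1\times f)_!(h\times1)^*K\to L\ten(h\times1)^*K'
\]
of the isomorphisms \eqref{eq:PF} and \eqref{eq:BC}.
\end{proof}

We call this bijection \textbf{restriction} along the unit. By symmetry, extra tensor factors may stand on either side of $K'$. Only two cases are needed. For $f=\pi_A$, the lemma replaces a sum over $A$ by its general term, with a new variable $a$. For $f=\Delta_A$ and $Z=\star$, it replaces $(\Delta_!K)(a,a')$ by $K(a)$ and sets $a'=a$ everywhere. In the second case $a$ and $a'$ must be distinct variables.

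\begin{eg}
If $\sC^A$ is the category of families of abelian groups indexed by a set $A$, then $f_!$ takes direct sums over the fibers of $f$. The units are the inclusions of summands, and the lemma says that a map out of a direct sum can be given one summand at a time.
\end{eg}

\section{Symmetric monoidal traces}\label{sec:smc}

A \textbf{dual pair} in a symmetric monoidal category consists of objects $M,N$ and maps $\eta\colon I\to M\ten N$ and $\ep\colon N\ten M\to I$ whose two \textbf{zigzags}, $(1\ten\ep)(\eta\ten1)$ and $(\ep\ten1)(1\ten\eta)$, are identities. The \textbf{trace} of $f\colon Q\ten M\to M\ten P$ is then
\[ \tr(f)=(\ep\ten1)\,\sigma\,(f\ten1)(1\ten\eta)\colon Q\to P, \]
where $\sigma$ moves $N$ from the last position to the first. It does not depend on the choice of dual. Directly from the definition, the trace is natural:
\begin{equation}\label{eq:nat}
\tr\bigl((1\ten p)\,f\,(q\ten1)\bigr)=p\,\tr(f)\,q
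\end{equation}
for $q\colon Q'\to Q$ and $p\colon P\to P'$. The unit $I$ is its own dual, and for $M=I$ we have $\tr(f)=f$.

Put $\Sigma A=(\pi_A)_!I\in\sC^\star$, and let $s_a\colon I\to\Sigma A$ be the unit, evaluated at the point $a$. For $\phi\colon A\to B$, the map $\Sigma\phi$ is determined by $(\Sigma\phi)s_a=s_{\phi a}$. By Lemma \ref{lem:univ} there is an isomorphism $\Sigma(A\times B)\cong\Sigma A\ten\Sigma B$ taking $s_{(a,b)}$ to $s_a\ten s_b$. This is the monoidal functor $\Sigma$ of \cite[\S4]{PS12}.

\section{Shadows from universal properties}\label{sec:shadows}

We write the composite of 1-cells $M\colon A\hto B$ and $N\colon B\hto C$ in a bicategory $\sB$ as $M\odot N$. A \textbf{shadow} on $\sB$ consists of functors $\sh{-}\colon\sB(A,A)\to\bT$ and natural isomorphisms $\theta_{M,N}\colon\sh{M\odot N}\to\sh{N\odot M}$ such that, with the constraints of $\sB$ suppressed,
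\[ \theta_{M\odot N,P}=\theta_{N,P\odot M}\,\theta_{M,N\odot P}
\qquad\text{and}\qquad \theta_{M,U}=1=\theta_{U,M}. \]
A 1-cell $M\colon A\hto B$ is \textbf{right dualizable}, with dual $N$, if there are 2-cells $\eta\colon U_A\to M\odot N$ and $\ep\colon N\odot M\to U_B$ whose zigzags are identities. The \textbf{trace} of $g\colon Q\odot M\to M\odot P$ is then
\[ \tr(g)=\sh{\ep\odot1}\,\theta\,\sh{(g\odot1)(1\odot\eta)}\colon\sh Q\to\sh P. \]

The objects of $\CS$ are those of $\bS$, and its hom-categories are the fibers $\sC^{A\times B}$. Composites, units and shadows are defined by
\[
M\odot N=(1\times\pi_B\times1)_!\bigl(M(a,b)\ten N(b,c)\bigr),\qquad
U_A=(\Delta_A)_!I,\qquad \sh Q=(\pi_A)_!\,Q(a,a).
\]
Each is a pushforward, so each comes with an adjunction unit:
\[
\iota\colon M(a,b)\ten N(b,c)\to(M\odot N)(a,c),\qquad
u\colon I\to U_A(a,a),\qquad
\kappa\colon Q(a,a)\to\sh Q.
\]
The action on 2-cells is determined by $(f\odot g)\iota=\iota(f\ten g)$ and $\sh f\kappa=\kappa f$.

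When the object being summed over is $\star$, these are units for isomorphisms of $\bS$, and we choose them to be identities. Thus $U_\star=I$ and $\sh R=R$ for $R\in\sC^\star$, and a composite through $\star$ is $(M\odot N)(a,c)=M(a)\ten N(c)$.

\begin{prop}\label{prop:bicat}
There are unique natural isomorphisms
\begin{gather*}
\fa\colon(M\odot N)\odot P\to M\odot(N\odot P),\qquad
\theta\colon\sh{M\odot N}\to\sh{N\odot M},\\
\fl\colon U\odot M\to M,\qquad \fr\colon M\odot U\to M
\end{gather*}
satisfying
\begin{equation}\label{eq:three}
\fa\,\iota(\iota\ten1)=\iota(1\ten\iota),\qquad
\fl\,\iota(u\ten1)=1=\fr\,\iota(1\ten u),\qquad
\theta\,\kappa\iota=\kappa\iota\,\sigma.
\end{equation}
They make $\CS$ a bicategory with a shadow valued in $\sC^\star$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:univ}, restriction along the units identifies
\begin{itemize}
\item maps from either bracketing of $M\odot N\odot P$ to $T$ with maps $M(a,b)\ten N(b,c)\ten P(c,d)\to T(a,d)$;
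\item maps from $U\odot M$ or $M\odot U$ to $T$ with maps $M(a,b)\to T(a,b)$;
\item maps from $\sh{M\odot N}$ to $R$ with maps $M(a,b)\ten N(b,a)\to R$.
\end{itemize}
The Yoneda lemma gives the isomorphisms, with their uniqueness and naturality.

Each axiom can likewise be checked after restriction, using \eqref{eq:three}. Both sides of the pentagon restrict to the iterate of $\iota$ for the final bracketing. Both sides of the triangle restrict to $\iota\colon M(a,b)\ten N(b,c)\to(M\odot N)(a,c)$. Both sides of the first shadow axiom restrict to the permutation $M\ten N\ten P\to P\ten M\ten N$ followed by $\kappa\iota(\iota\ten1)$. Both sides of each remaining shadow axiom restrict to $\kappa\colon M(a,a)\to\sh M$.
\end{proof}

The following comparison is not used in our proofs. It ensures that our traces are the same morphisms as those of \cite{PS12}.

\begin{prop}\label{prop:same}
Under the hypotheses of \cite{PS12}, these constraints coincide with the ones constructed in \cite[Theorem 5.2]{PS12}.
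\end{prop}

\begin{proof}
The constraints there are built from Beck--Chevalley maps, projection maps and the isomorphisms $g_!f_!\cong(gf)_!$, with one use of $\sigma$ in $\theta$. Each of these three kinds of map is defined by the requirement that it carry unit to unit.

The associator there identifies each bracketing with the pushforward of $M(a,b)\ten N(b,c)\ten P(c,d)$ to $A\times D$. The identifications therefore carry both $\iota(\iota\ten1)$ and $\iota(1\ten\iota)$ to the unit of that pushforward, which gives the first equation of \eqref{eq:three}. Similarly, $\theta$ identifies the two shadows with the pushforwards of $M(a,b)\ten N(b,a)$ and $N(b,a)\ten M(a,b)$ to $\star$, carrying $\kappa\iota$ to the unit in each case, and then applies $\sigma$. This gives the last equation. Finally, the inverse of the right unit constraint there is
\[ M\cong(1\times\pi_B\times1)_!(1\times\Delta_B)_!M\longrightarrow M\odot U_B. \]
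The first arrow is the composite of the two units, and the second is the pushforward of the adjunct of $1\ten u$. So the composite is $\iota(1\ten u)$. The left unit constraint is symmetrical, and uniqueness completes the proof.
\end{proof}

\section{Fiberwise duality}\label{sec:fiberwise}

An object $M\in\sC^A$ can be read as a 1-cell in two ways, $\hat M\colon A\hto\star$ and $\check M\colon\star\hto A$. The first reading recovers duality in the fiber. From now on we abbreviate $\pi_A$ and $\Delta_A$ to $\pi$ and $\Delta$. The results of this section are proved in \S\ref{sec:fibproofs}.

\begin{thm}[{\cite[Theorem 6.1]{PS12}}]\label{thm:fibdual}
For $M,N\in\sC^A$, the object $N$ is a dual of $M$ in $\sC^A$ if and only if $\check N$ is a right dual of $\hat M$ in $\CS$.
\end{thm}

For $Q\in\sC^A$, let $j\colon Q\to\Delta^*\Delta_!Q$ be the unit.

\begin{thm}[{\cite[Theorem 6.9]{PS12}}]\label{thm:fibtrace}
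Let $M$ be dualizable in $\sC^A$.
\begin{enumerate}
\item\label{it:1} Given $Q\in\sC^{A\times A}$, $P\in\sC^\star$ and $g\colon Q\odot\hat M\to\hat M\odot P$, put
\[ \bar g=g\iota\colon Q(a,a)\ten M(a)\to M(a)\ten P. \]
Then $\tr(\bar g)=\pi^*\tr(g)\circ\kappa$. That is, the two traces are adjuncts under $\pi_!\dashv\pi^*$.
\item\label{it:2} Given $Q\in\sC^A$ and $P\in\sC^\star$, the equation $f=\hat f\,\iota(j\ten1)$ defines a bijection between maps $f\colon Q\ten M\to M\ten\pi^*P$ and maps $\hat f\colon\Delta_!Q\odot\hat M\to\hat M\odot P$. Moreover,
\[ \tr(f)=\pi^*\tr(\hat f)\circ\kappa j. \]
That is, the adjunct of $\tr(f)$ is $\tr(\hat f)\circ\pi_!j$.
\item\label{it:3} Given $Q,P\in\sC^A$ and $f\colon Q\ten M\to M\ten P$, let $\tilde f\colon\Delta_!Q\odot\hat M\to\hat M\odot\pi_!P$ correspond under \textup{(\ref{it:2})} to the composite $Q\ten M\to M\ten P\to M\ten\pi^*\pi_!P$. Then
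\[ \pi_!\tr(f)=\tr(\tilde f)\circ\pi_!j. \]
\end{enumerate}
\end{thm}

Theorem \ref{thm:A} is the case $Q=I_A$, $P=I_\star$ of (\ref{it:2}). Indeed, here $j=u$, so \eqref{eq:three} shows that $\hat f$ is $f$ up to unit constraints. The first arrow in Theorem \ref{thm:A} is $\kappa u$.

\section{Total duality}\label{sec:total}

An object $M\in\sC^A$ is \textbf{totally dualizable} if $\check M$ is right dualizable. The results of this section are proved in \S\ref{sec:totproofs}.

Let $\hat I\colon A\hto\star$ be the 1-cell given by $I_A$. It is right dualizable by Theorem \ref{thm:fibdual}, and $\check M\odot\hat I=\pi_!M$ by definition. Suppose given $Q,R\in\sC^\star$, $P\in\sC^{A\times A}$ and 2-cells
\[ f\colon Q\odot\check M\to\check M\odot P,\qquad \xi\colon P\odot\hat I\to\hat I\odot R. \]
They paste to a map $\xi*f=(1\odot\xi)(f\odot1)\colon Q\ten\pi_!M\to\pi_!M\ten R$.

\begin{thm}[{\cite[Theorems 8.1 and 8.10]{PS12}}]\label{thm:total}
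If $M$ is totally dualizable, then $\pi_!M$ is dualizable in $\sC^\star$, and $\tr(\xi*f)=\tr(\xi)\tr(f)$ for all $f$ and $\xi$ as above.
\end{thm}

When $Q$, $P$ and $R$ are unit 1-cells and $\xi$ is the identity of $\hat I$, we have $\xi*f=\pi_!f$. This case is \cite[Theorem 8.3]{PS12}.

Now let $\phi\colon A\to A$. Its \textbf{base change object} is $A_\phi(a,b)=U_A(a,\phi b)$. Substituting $\phi b$ into $u$ gives a map $v\colon I\to A_\phi(\phi b,b)$, and we put
\[ \check\phi=\iota v\colon\check I\to\check I\odot A_\phi. \]
By \eqref{eq:three}, this is the inverse unit constraint of $\check I$ reindexed along $\phi$.

Let $w\colon U_A(a,a')\to I$ be the map with $wu=1$. Define 2-cells $\xi_\phi\colon A_\phi\odot\hat I\to\hat I\odot I_\star$ and $\zeta_\phi\colon A_\phi\odot\hat I\to\hat I\odot\Sigma A$ by their restrictions
\[ \xi_\phi\iota=w\colon U_A(a,\phi b)\to I,\qquad \zeta_\phi\iota=s_aw\colon U_A(a,\phi b)\to\Sigma A. \]
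All we shall use about them is that
\begin{equation}\label{eq:v}
\xi_\phi\iota v=1\qquad\text{and}\qquad\zeta_\phi\iota v=s_{\phi b}.
\end{equation}

\begin{rmk}
These are the 2-cells of \cite[\S8]{PS12}. There $\xi_\phi$ is the composite $A_\phi\odot\hat I\cong\phi_!\phi^*I\to I$, and $\zeta_\phi$ is $\xi_\phi$ followed by $s_a$. The isomorphism is built from the maps considered in Proposition \ref{prop:same}, so it carries $\iota v$ to the unit of $\phi_!\dashv\phi^*$. Hence both composites satisfy \eqref{eq:v}, and are characterized by it.
\end{rmk}

\begin{thm}[{\cite[Corollaries 8.13 and 8.17]{PS12}}]\label{thm:phi}
If $I_A$ is totally dualizable, then
\[ \tr(\Sigma\phi)=\tr(\xi_\phi)\tr(\check\phi)\qquad\text{and}\qquad
\tr(\Sigma(\Delta\phi))=\tr(\zeta_\phi)\tr(\check\phi). \]
\end{thm}

These two equations are Theorems \ref{thm:B} and \ref{thm:C}.

\section{Lax functors and traces}\label{sec:lax}

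Let $\sB$ be a bicategory with a shadow valued in $\bT$, and let $\bV$ be a symmetric monoidal category. Suppose given functors $F\colon\sB(A,B)\to\bV$ for all $A,B$, and a functor $F_0\colon\bT\to\bV$. A \textbf{lax} structure on $F$ consists of natural maps
\[ \iota\colon FM\ten FN\to F(M\odot N),\qquad u\colon I\to FU_A,\qquad \kappa\colon FQ\to F_0\sh Q \]
satisfying \eqref{eq:three}, with $F\fa$, $F\fl$, $F\fr$, $F_0\theta$ in place of $\fa$, $\fl$, $\fr$, $\theta$. An \textbf{oplax} structure consists of natural maps
\[ \delta\colon F(M\odot N)\to FM\ten FN,\qquad e\colon FU_A\to I,\qquad k\colon F_0\sh Q\to FQ \]
satisfying
\begin{equation}\label{eq:oplax}
\begin{gathered}
(1\ten\delta)\delta\,F\fa=(\delta\ten1)\delta,\qquad \delta k\,F_0\theta=\sigma\,\delta k,\\
(e\ten1)\delta=F\fl,\qquad (1\ten e)\delta=F\fr.
\end{gathered}
\end{equation}
We call $F$ \textbf{strong at} an object $B$ if $u$ (or $e$) is invertible for $U_B$, and $\iota$ (or $\delta$) is invertible for every composite whose middle object is $B$.

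\begin{lem}\label{lem:lax}
Let $M\colon A\hto B$ and $N\colon B\hto A$, and consider 2-cells $\eta\colon U_A\to M\odot N$, $\ep\colon N\odot M\to U_B$ and $g\colon Q\odot M\to M\odot P$.
\begin{enumerate}
\item\label{it:lax} If $F$ is lax and strong at $B$, put
\[ \eta'=\iota^{-1}(F\eta)u,\qquad \ep'=u^{-1}(F\ep)\iota,\qquad g'=\iota^{-1}(Fg)\iota. \]
\item\label{it:oplax} If $F$ is oplax and strong at $A$, put
\[ \eta'=\delta(F\eta)e^{-1},\qquad \ep'=e(F\ep)\delta^{-1},\qquad g'=\delta(Fg)\delta^{-1}. \]
\end{enumerate}
In both cases $F$ takes the zigzags of $(\eta,\ep)$ to those of $(\eta',\ep')$. If $(\eta,\ep)$ exhibits a dual pair, then so does $(\eta',\ep')$, and
\[ F_0(\tr g)\,\kappa=\kappa\,\tr(g')\ \text{ in case \textup{(\ref{it:lax})}},\qquad
k\,F_0(\tr g)=\tr(g')\,k\ \text{ in case \textup{(\ref{it:oplax})}}. \]
\end{lem}

\begin{proof}
We suppress the constraints of $\sB$. In case (\ref{it:lax}), a composable string of 1-cells has an iterated structure map
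\[ \iota\colon FX_1\ten\dots\ten FX_m\to F(X_1\odot\dots\odot X_m), \]
which is $u$ for $m=0$ and the identity for $m=1$. By the associativity and unit axioms, the structure map of a concatenation of two strings, possibly empty, is $\iota(\iota\ten\iota)$.

Let $\alpha$ be a 2-cell between the composites of two strings, and let $h$ be a map between the corresponding tensor products. Say that $h$ \emph{covers} $\alpha$ if $\iota h=(F\alpha)\iota$. Identities cover identities, and composites cover composites. If $h_i$ covers $\alpha_i$ for $i=1,2$, then $h_1\ten h_2$ covers $\alpha_1\odot\alpha_2$, by the concatenation formula and naturality of $\iota$. The maps $\eta',\ep',g'$ cover $\eta,\ep,g$ by definition. Hence the zigzags of $(\eta',\ep')$ cover those of $(\eta,\ep)$. For strings of length one, ``$h$ covers $\alpha$'' means $h=F\alpha$, so this proves the assertions about zigzags and dual pairs.

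In the same way, $h_1=(g'\ten1)(1\ten\eta')$ covers $\alpha_1=(g\odot1)(1\odot\eta)$, and $h_2=\ep'\ten1$ covers $\alpha_2=\ep\odot1$. By definition, $\tr g=\sh{\alpha_2}\theta\sh{\alpha_1}$ and $\tr g'=h_2\sigma h_1$. Naturality of $\kappa$ and the axiom for $\theta$ now give
\[
F_0(\tr g)\,\kappa
=F_0\bigl(\sh{\alpha_2}\theta\bigr)\,\kappa\iota\,h_1
=F_0\sh{\alpha_2}\,\kappa\iota\,\sigma h_1
=\kappa\,h_2\sigma h_1.
\]

In case (\ref{it:oplax}), say instead that $h$ covers $\alpha$ if $h\delta=\delta(F\alpha)$, where $\delta$ is the iterated oplax structure map. The same argument applies, and the last line becomes
\[
k\,F_0(\tr g)
=h_2\,\delta k\,F_0\bigl(\theta\sh{\alpha_1}\bigr)
=h_2\sigma\,\delta k\,F_0\sh{\alpha_1}
=h_2\sigma h_1\,k.\qedhere
\]
\end{proof}

\section{Proofs for fiberwise duality}\label{sec:fibproofs}

Fix $A$, and let $\sB$ be the full sub-bicategory of $\CS$ on the objects $A$ and $\star$. Each of these has a point with domain $A$, namely $p_A=1_A$ and $p_\star=\pi$. For a 1-cell $M\colon X\hto Y$ of $\sB$, put
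\[ FM=M(p_X,p_Y)\in\sC^A,\qquad\text{and let }F_0=\pi^*. \]
Substituting these points into $\iota$, $u$, $\kappa$ and \eqref{eq:three} gives a lax structure on $F$. It is strong at $\star$, where the structure maps are identities. Note that $F\hat M=M=F\check M$ for $M\in\sC^A$.

\begin{proof}[Proof of Theorem \ref{thm:fibdual}]
Apply Lemma \ref{lem:lax}(\ref{it:lax}) to $\hat M$ and $\check N$. The assignment $\eta\mapsto\eta'=(\Delta^*\eta)u$ is the adjunction bijection from 2-cells $U_A\to\hat M\odot\check N$ to maps $I\to M\ten N$. Likewise $\ep\mapsto\ep'=(\pi^*\ep)\iota$ is the adjunction bijection from 2-cells $\check N\odot\hat M\to U_\star$ to maps $N\ten M\to I$. The functor $F$ takes zigzags to zigzags, and it is the identity on $\sB(A,\star)$ and $\sB(\star,A)$. So the zigzags of $(\eta,\ep)$ are identities exactly when those of $(\eta',\ep')$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibtrace}]
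Part (\ref{it:1}) is Lemma \ref{lem:lax}(\ref{it:lax}) for $\hat M$, since $g'=\bar g$ and $\kappa$ is the identity at $\star$.

For (\ref{it:2}), Lemma \ref{lem:univ} identifies maps $\Delta_!Q\odot\hat M\to T$ first with maps $(\Delta_!Q)(a,a')\ten M(a')\to T(a)$, and then with maps $Q(a)\ten M(a)\to T(a)$. This is the stated bijection. Writing $g=\hat f$, we have $f=\bar g(j\ten1)$. So \eqref{eq:nat} and (\ref{it:1}) give $\tr(f)=\tr(\bar g)j=\pi^*\tr(\hat f)\circ\kappa j$.

For (\ref{it:3}), the trace of $Q\ten M\to M\ten P\to M\ten\pi^*\pi_!P$ is $\tr(f)$ followed by the unit $P\to\pi^*\pi_!P$, by \eqref{eq:nat}. Its adjunct is $\pi_!\tr(f)$, so the claim follows from (\ref{it:2}).
\end{proof}

\section{Proofs for total duality}\label{sec:totproofs}

For a 1-cell $M\colon A\hto B$ of $\CS$, put
\[ GM=(\pi_{A\times B})_!M\in\sC^\star,\qquad\text{with unit }\lambda\colon M(a,b)\to GM, \]
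and let $G_0$ be the identity of $\sC^\star$. By Lemma \ref{lem:univ}, there are unique natural maps $\delta\colon G(M\odot N)\to GM\ten GN$, $e\colon GU_A\to I$ and $k\colon\sh Q\to GQ$ with
\[ \delta\lambda\iota=\lambda\ten\lambda,\qquad e\lambda u=1,\qquad k\kappa=\lambda. \]
They form an oplax structure, as we see by restricting \eqref{eq:oplax} along the units and using \eqref{eq:three}. Both sides of the associativity axiom restrict to $\lambda\ten\lambda\ten\lambda$. Both sides of each unit axiom restrict to $\lambda$. The two sides of the axiom for $\theta$ restrict to $(\lambda\ten\lambda)\sigma$ and $\sigma(\lambda\ten\lambda)$, which agree.

The functor $G$ is strong at $\star$. Indeed, for a composite through $\star$, maps from either $G(M\odot N)$ or $GM\ten GN$ to $R$ correspond by Lemma \ref{lem:univ} to maps $M(a)\ten N(c)\to R$, so $\delta$ is invertible. On 1-cells $\star\hto\star$ the functor $G$ is the identity, and $e$ and $k$ are identities there.

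\begin{proof}[Proof of Theorem \ref{thm:total}]
Apply Lemma \ref{lem:lax}(\ref{it:oplax}) to $\check M$. It shows that $G\check M=\pi_!M$ is dualizable and that
\begin{equation}\label{eq:universal}
\tr(f')=k\,\tr(f),\qquad\text{where }f'=\delta(Gf)\delta^{-1}\colon Q\ten\pi_!M\to\pi_!M\ten GP.
\end{equation}
It remains to compose with $\xi$. The restriction $\xi\iota\colon P(a,b)\to R$ equals $\xi^\flat\lambda$ for a unique map $\xi^\flat\colon GP\to R$. We claim that
\begin{equation}\label{eq:flat}
\tr(\xi)=\xi^\flat k\qquad\text{and}\qquad \xi*f=(1\ten\xi^\flat)f'.
\end{equation}

For the first equation, apply Theorem \ref{thm:fibtrace}(\ref{it:1}) with $M=I$. It gives $\tr(\xi)\kappa=\bar\xi=\xi^\flat\lambda=\xi^\flat k\kappa$ as maps $P(a,a)\to R$.

For the second, note that $X\odot\hat I=GX$ for every $X\colon\star\hto A$, with $\iota=\lambda$. Thus $f\odot1=Gf$. The associator $G(Q\odot\check M)\to Q\ten\pi_!M$ is $\delta$, since both restrict to $1\ten\lambda$. The map $1\odot\xi\colon G(\check M\odot P)\to\pi_!M\ten R$, with its associators included, is $(1\ten\xi^\flat)\delta$. Indeed, by \eqref{eq:three} both restrict to
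\[ \lambda\ten\xi\iota\colon M(a)\ten P(a,b)\to\pi_!M\ten R. \]
This proves \eqref{eq:flat}.

Now \eqref{eq:nat}, \eqref{eq:universal} and \eqref{eq:flat} give
\[ \tr(\xi*f)=\xi^\flat\tr(f')=\xi^\flat k\,\tr(f)=\tr(\xi)\tr(f).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
For the 1-cell $\check I$ we have $G\check I=\Sigma A$ and $\lambda=s$. So for any $\xi\colon A_\phi\odot\hat I\to\hat I\odot R$, equation \eqref{eq:flat} and the definition $\check\phi=\iota v$ give
\[
(\xi*\check\phi)\,s_b=(1\ten\xi^\flat)\,\delta\lambda\iota\,v
=s_{\phi b}\ten(\xi^\flat\lambda v)=s_{\phi b}\ten(\xi\iota v).
\]
By \eqref{eq:v}, the right side is $s_{\phi b}$ when $\xi=\xi_\phi$, and $s_{\phi b}\ten s_{\phi b}$ when $\xi=\zeta_\phi$. These are the restrictions of $\Sigma\phi$ and $\Sigma(\Delta\phi)$ along $s_b$. Hence $\xi_\phi*\check\phi=\Sigma\phi$ and $\zeta_\phi*\check\phi=\Sigma(\Delta\phi)$, and Theorem \ref{thm:total} completes the proof.
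\end{proof}

\end{document}
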